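\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SP}{SP^+}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\f}[1]{\mathtt{#1}}

\title{A short proof that P-MSO captures branching automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bedon proved that the rational languages of finite N-free posets, which are the languages of branching automata, are closed under complement. He also proved that they are exactly the languages definable in P-MSO, a monadic second-order logic with Presburger constraints. We give short, effective proofs of both theorems. Complementation becomes a subset construction in a finite semigroup of relations. Paths are encoded in the logic by one first-order definable map, which recovers each non-trivial parallel branch of a poset from one of its elements.
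\end{abstract}

\maketitle

\section{Introduction}

On finite words, automata, rational expressions and monadic second-order (MSO) logic describe the same languages. When a program can fork into several threads and later join them, its executions are N-free posets instead of words, and one can ask how much of this equivalence remains. Lodaya and Weil introduced \emph{branching automata} for such posets, together with equivalent rational expressions~\cite{LW98,LW00,LW01}. Kuske showed that MSO matches these automata on languages of bounded width~\cite{Kus00}. In general it is too weak, since an automaton can compare numbers of parallel threads.

Bedon~\cite{Bed15} settled the general case by adding Presburger constraints to MSO. The resulting logic, P-MSO, defines exactly the rational languages. His proof has two long parts. The first is closure under complement. It uses a congruence of possibly infinite index, the theory of rational subsets of commutative monoids~\cite{ES69}, and a second infinite algebra that is then cut down to an automaton. The second is the encoding of paths by sets of elements. It attaches witnesses to the maximal parallel blocks of a poset, through a series of case analyses on the forbidden pattern~N. The only other proof we know is that of Amrane and Bedon~\cite{AB19}, which also covers infinite posets. It turns rational expressions into graphs, identifies factors of posets by a coloring technique, and takes complementation from~\cite{Bed18}.

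We prove Bedon's theorems again, with the same generality and effectiveness. There are three simplifications.
\begin{itemize}
\item A single construction turns guarded systems of equations into automata (Proposition~\ref{prop:system}). These systems have unique solutions, so a language is proved regular by checking an equation. The complement of a regular language then needs two lines of equations.
\item Each non-trivial parallel branch is recovered from one of its elements by applying twice the operation ``take all incomparable elements'' (Lemma~\ref{lem:perp}). This replaces the theory of witnesses.
\item The Presburger quantifier reduces to an atomic predicate (Lemma~\ref{lem:flat}). Its syntactic restrictions can then be ignored in one direction, and its nesting in the other.
\end{itemize}
Besides elementary facts on word automata, we use the theorems of Parikh and of Ginsburg and Spanier, both of which~\cite{Bed15} uses too. The Kleene theorem of Lodaya and Weil serves only to exchange the words ``regular'' and ``rational''. No result of~\cite{Bed15} is assumed, and borrowed ideas are credited where they occur.

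Section~\ref{sec:not} fixes the vocabulary on posets, and Section~\ref{sec:aut} treats automata and systems of equations. Complementation is proved in Section~\ref{sec:compl} and the logical characterization in Section~\ref{sec:logic}. Section~\ref{sec:concl} derives decidability.

\section{Notation and basic definitions}
\label{sec:not}

Write $[n]=\{1,\dots,n\}$. Posets are finite, non-empty, labeled by a finite alphabet $A$, and taken up to isomorphism. Subsets carry the induced order and labels. A letter is identified with the one-element poset that it labels. Every element is considered comparable with itself.

The \emph{parallel product} $P\parallel P'$ is the disjoint union of $P$ and $P'$. The \emph{sequential product} $PP'$ is this union with all of $P$ put below all of $P'$. Both products extend to languages. The letters generate under these products the set $\SP(A)$ of \emph{series-parallel} posets, which are the N-free ones~\cite{VTL82}. All posets below are series-parallel. So are their non-empty subsets, as one sees by erasing letters from a term.

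The \emph{components} of $P$ are the connected components of its comparability graph. The \emph{factors} of $P$ are those of its incomparability graph. A sequential product has a single component, and a parallel product has a single factor. Thus a poset is either \emph{connected}, that is, a letter or a sequential product, or else \emph{parallel}, that is, a parallel product. Every poset is the parallel product of its components. It is also the sequential product of its factors, and this is its only expression as a sequential product of letters and parallel posets.

A non-empty set $Z\subseteq P$ is a \emph{good block} if each element outside $Z$ is below all of $Z$, above all of $Z$, or incomparable with all of $Z$. The poset $P$ is a good block of itself. Factors and components of good blocks are good blocks.

\section{Rational languages, automata and equations}
\label{sec:aut}

\subsection{Branching automata}

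A \emph{branching automaton} $\cA=(Q,A,E,I,F)$ has a finite set $Q$ of states, sets $I,F\subseteq Q$ of initial and final states, and a finite set $E$ of transitions. A transition is \emph{sequential}, of the form $(p,a,q)$ with $a\in A$, or a \emph{fork} $(p,\{p_1,\dots,p_n\})$, or a \emph{join} $(\{q_1,\dots,q_n\},q)$. Here braces denote multisets of states, and $n\geq2$. \emph{Paths} are generated by three rules.
\begin{enumerate}
\item[(i)] A transition $(p,a,q)$ is a path from $p$ to $q$ with label $a$.
\item[(ii)] A fork $(p,\{p_1,\dots,p_n\})$, paths from $p_j$ to $q_j$ with labels $P_j$ for $j\in[n]$, and a join $(\{q_1,\dots,q_n\},q)$ form a path from $p$ to $q$ with label $P_1\parallel\dots\parallel P_n$.
\item[(iii)] A path from $p$ to $r$ with label $P$ and a path from $r$ to $q$ with label $P'$ form a path from $p$ to $q$ with label $PP'$.
\end{enumerate}
The \emph{type} of a poset $P$ is the relation
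\[
\tau(P)=\{(p,q)\in Q^2 : P\text{ labels a path from $p$ to $q$}\}.
\]
The language $L(\cA)$ consists of the posets whose type meets $I\times F$. Such languages are called \emph{regular}. They are closed under union, by disjoint union of automata, and under letter-to-letter relabeling, by relabeling transitions.

Every path is a concatenation of paths of kinds (i) and (ii), and the labels of these are the factors of its label. So if $P$ has factors $G_1,\dots,G_k$ in increasing order, then
\begin{equation}
\label{eq:type}
\tau(P)=\tau(G_1)\cdots\tau(G_k),
\end{equation}
where relations are composed from left to right.

The \emph{rational} languages are obtained from the empty set and the letters by union, the two products, sequential iteration $L^+$, substitution of a language for a letter $\xi$, and iterated substitution $L^{*\xi}$. The last operation is allowed only when, in each poset of $L$, each element labeled $\xi$ is incomparable with some element. We need just one fact about them.

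\begin{thm}[Lodaya and Weil~\cite{LW98,LW01}]
\label{th:LW}
The rational and the regular subsets of $\SP(A)$ coincide, with effective translations in both directions.
\end{thm}

\subsection{Paths and semi-linearity}

A subset of $\N^d$ is \emph{linear} if it has the form $b+\N v_1+\dots+\N v_m$ with $b,v_1,\dots,v_m\in\N^d$. A finite union of linear sets is \emph{semi-linear}. A \emph{Presburger formula} is a first-order formula over $(\N,+)$.

\begin{thm}
\label{th:classical}
The following statements hold effectively.
\begin{enumerate}
\item[(a)] \textup{(Parikh~\cite{Par66})} The vectors of letter counts of the words of a context-free language form a semi-linear set.
\item[(b)] \textup{(Ginsburg and Spanier~\cite{GS66})} A subset of $\N^d$ is semi-linear if and only if a Presburger formula defines it.
\end{enumerate}
\end{thm}

The next lemma is the parallel counterpart of~\eqref{eq:type}. This use of Parikh's theorem is Bedon's: the formulas $\varphi_{p,q}$ play the role of his sets $\mathcal F_{p,q}$.

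\begin{lem}
\label{lem:parikh}
From $\cA$ one can compute Presburger formulas $\varphi_{p,q}$, in variables $(x_e)_{e\in Q^2}$, with the following property. We have $(p,q)\in\tau(P)$ if and only if each component $C$ of $P$ can be given a color in $\tau(C)$ so that the numbers $x_e$ of components of color $e$ satisfy $\varphi_{p,q}$.
\end{lem}

\begin{proof}
Consider the context-free grammar with terminals $(p,q)\in Q^2$, non-terminals $[p,q]$, and productions
\[
[p,q]\to(p,q)\qquad\text{and}\qquad[p,q]\to[p_1,q_1]\cdots[p_n,q_n].
\]
The second production is present whenever $(p,\{p_1,\dots,p_n\})$ is a fork and $(\{q_1,\dots,q_n\},q)$ is a join, for all enumerations of the two multisets. Let $\varphi_{p,q}$ define the letter counts of the words derived from $[p,q]$.

Given a coloring as in the statement, take a derivation tree from $[p,q]$ whose leaves are the colors of the components, with multiplicity. Replace each leaf by a path labeled by the corresponding component, and each production of the second form by its fork and join. This gives a path from $p$ to $q$ with label $P$.

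Conversely, let $P$ label a path from $p$ to $q$. If $P$ is connected, color it $(p,q)$. Otherwise the path has kind (ii). Color the components of its branches $P_1,\dots,P_n$ by induction on size, and combine the $n$ derivations by a production of the second form.
\end{proof}

\subsection{Guarded systems}

Let $\cV$ be a finite set of variables. We write a multiset of variables as $V_1\parallel\dots\parallel V_n$ and identify it with a vector of $\N^{\cV}$. A \emph{call} is a semi-linear set of such multisets, each of size $n\geq2$. It is \emph{simple} if it consists of one multiset. A \emph{guarded system} has an equation $V=R_V$ for each $V\in\cV$. Here $R_V$ is an ordinary regular set of non-empty words, over a finite alphabet made of letters of $A$ and calls. We write $+$ for union in regular expressions.

Assign a language $L_V\subseteq\SP(A)$ to each variable. A letter then \emph{denotes} itself. A call denotes the union of the languages $L_{V_1}\parallel\dots\parallel L_{V_n}$ over its multisets. A word denotes the sequential product of what its symbols denote, and a set of words denotes the union of what its words denote. The assignment is a \emph{solution} if each $R_V$ denotes $L_V$.

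Since $n\geq2$ in calls, whether $P$ is in the language denoted by $R_V$ depends only on the members of the assigned languages that are smaller than $P$. By induction on size, \emph{a guarded system has exactly one solution}.

\begin{prop}
\label{prop:system}
The languages in the solution of a guarded system are effectively regular.
\end{prop}

Word automata with simple calls are a variant of the pomset automata of Kapp\'e et al.~\cite{KBLSZ}, which Bedon has related to branching automata~\cite{Bed21}. We therefore claim no novelty for the statement. The difficulty is that a join does not know which fork it closes, so this information must travel along the branches. In~\cite{Bed15} it travels on a dummy branch, which is erased afterwards. Below, the first branch keeps the old return address, the other branches carry the new one, and a counter modulo~$3$ tells the join which is which.

\begin{proof}
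We first make all calls simple. Replacing each call by a finite sum, we may suppose that it is linear, say $D=b+\N v_1+\dots+\N v_m$ with all $v_j\neq0$. Add a variable $W$ with the equation
\[
W=b+(W\parallel v_1)+\dots+(W\parallel v_m).
\]
The right side is a sum of simple calls, since $b\in D$ has size at least two. The language denoted by $D$ satisfies this equation. We may therefore replace $D$ everywhere by this right side, without changing the values of the old variables.

Now take disjoint word automata for the sets $R_V$, without empty transitions, each with one initial state $\iota_V$. Let $K$ be the set of all their states. Let $L_{p,q}$ be the language denoted, in the solution, by the non-empty words leading from $p$ to $q$. Thus $L_V$ is the union of the $L_{\iota_V,f}$ with $f$ final.

Define a branching automaton with states $K\times K\times\Z/3\Z$. For all $r\in K$ and $i\in\Z/3\Z$ it has the following transitions.
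\begin{itemize}
\item For each transition from $p$ to $q$ reading $a\in A$, it has $((p,r,i),a,(q,r,i))$.
\item For each transition from $p$ to $q$ reading $V_1\parallel\dots\parallel V_n$, it has the fork
\[
\bigl((p,r,i),\ \{(\iota_{V_1},r,i),(\iota_{V_2},q,i+1),\dots,(\iota_{V_n},q,i+1)\}\bigr)
\]
and, for all final $f_1,\dots,f_n\in K$, the join
\[
\bigl(\{(f_1,r,i),(f_2,q,i+1),\dots,(f_n,q,i+1)\},\ (q,r,i)\bigr).
\]
\end{itemize}
The source of a join determines its target. Indeed, the set $\{i,i+1\}\subseteq\Z/3\Z$ determines $i$, and then $r$ and $q$ can be read off.

We claim that $P$ labels a path from $(p,r,i)$ to $(q,r',i')$ if and only if $(r',i')=(r,i)$ and $P\in L_{p,q}$. We use induction on $|P|$. The claim is clear for a letter. If $P$ is a sequential product, then its paths have kind (iii) and the words denoting it have length at least two. Cutting the path or the word in two reduces the claim to smaller posets.

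Let $P$ be parallel. Then $P\in L_{p,q}$ means that some transition from $p$ to $q$ reads a call $V_1\parallel\dots\parallel V_n$, and $P=P_1\parallel\dots\parallel P_n$ with $P_j\in L_{V_j}$. In that case the fork of this transition, the paths given by induction, and a join form the required path. Conversely, a path from $(p,r,i)$ with label $P$ has kind (ii). Its fork comes from a transition from $p$ to some $q$, reading some $V_1\parallel\dots\parallel V_n$. By induction its branches end in states
\[
(f_1,r,i),\ (f_2,q,i+1),\ \dots,\ (f_n,q,i+1)
\]
and have labels $P_j\in L_{\iota_{V_j},f_j}$. These states form the source of a join, so all $f_j$ are final and the path ends in $(q,r,i)$. Hence $P_j\in L_{V_j}$ and $P\in L_{p,q}$. This proves the claim.

To accept $L_V$, take $(\iota_V,\iota_V,0)$ as initial state, and the $(f,\iota_V,0)$ with $f$ final as final states.
\end{proof}

\section{Complementation of rational languages}
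\label{sec:compl}

\begin{thm}[Bedon~\cite{Bed15}]
\label{th:compl}
If $L\subseteq\SP(A)$ is rational, then so is $\SP(A)\setminus L$, effectively.
\end{thm}

The proof is a subset construction, of the kind used to determinize tree automata with Presburger constraints~\cite{DL03,SSM08}.

\begin{proof}
Let $L=L(\cA)$, and let $S$ be the finite semigroup of binary relations on $Q$. Suppose that $P$ has $k_t$ components of type $t$, for each $t\in S$. By Lemma~\ref{lem:parikh}, we have $(p,q)\in\tau(P)$ if and only if $k=(k_t)_{t\in S}$ satisfies the Presburger formula
\[
\theta_{p,q}(k)\equiv\exists(y_{t,e})_{t\in S,\,e\in t}\ \Bigl(\bigwedge_{t\in S}k_t=\sum_{e\in t}y_{t,e}\Bigr)\land\varphi_{p,q}\Bigl(\bigl(\textstyle\sum_{t\ni e}y_{t,e}\bigr)_{e\in Q^2}\Bigr).
\]
Here $y_{t,e}$ counts the components of type $t$ that receive color $e$. By Theorem~\ref{th:classical}(b), each set
\[
D_s=\Bigl\{k\in\N^S:\ \sum_t k_t\geq2\ \text{ and }\ s=\{(p,q):\theta_{p,q}(k)\}\Bigr\}\qquad(s\in S)
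\]
is effectively semi-linear. We read it as a call in variables $(C_t)_{t\in S}$.

Let $\Gamma$ consist of $A$ and one symbol $D_s$ for each $s\in S$. Let $h:\Gamma^+\to S$ be the semigroup morphism with $h(a)=\tau(a)$ and $h(D_s)=s$. With one more variable $V$, consider the guarded system
\begin{align*}
C_t&=\{w\in\Gamma^+: h(w)=t\text{ and $w$ is not a single call}\}\qquad(t\in S),\\
V&=\{w\in\Gamma^+: h(w)\cap(I\times F)=\emptyset\}.
\end{align*}
Its right sides are regular because $S$ is finite.

Assign to $C_t$ the connected posets of type $t$, and to $V$ the complement of $L$. Then $D_s$ denotes the parallel posets of type $s$. So each poset $P$ is denoted by exactly one word $w\in\Gamma^+$, obtained by listing its factors and writing $D_{\tau(G)}$ for each parallel factor $G$. By~\eqref{eq:type} we have $h(w)=\tau(P)$. Moreover $P$ is connected if and only if $w$ is not a single call. Our assignment is therefore the solution, and Proposition~\ref{prop:system} applies.
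\end{proof}

\section{P-MSO}
\label{sec:logic}

MSO formulas are built from the atoms $x<y$, $x=y$, $a(x)$ and $x\in X$ by Boolean connectives and quantifiers over elements and sets. Graph connectivity is expressible in MSO. So are the properties ``$X$ is a factor of $Z$'' and ``$X$ is a component of $Z$''. We write the latter as $\f{Comp}(X,Z)$.

The logic \emph{P-MSO} of~\cite{Bed15} has the further construct
\[
\cQ_X\bigl(Z,(\psi_1(X),x_1),\dots,(\psi_n(X),x_n),\varphi\bigr),
\]
which binds $X$ and the $x_i$. Here $\varphi(x_1,\dots,x_n)$ is a Presburger formula and the $\psi_i$ are P-MSO formulas. The construct holds exactly when $Z$ is a good block whose components can be colored by $[n]$ so that
\begin{itemize}
\item each component $C$ of color $i$ satisfies $\psi_i(C)$, and
\item the numbers $x_i$ of components of color $i$ satisfy $\varphi$.
\end{itemize}
The $\psi_i$ are subject to two restrictions: they have no free first-order variable, and their quantifiers are relativized to $X$. They may have free set variables besides $X$, as do the formulas used in~\cite[Section~5.1]{Bed15}.

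A language is \emph{P-MSO definable} if it is the set of models in $\SP(A)$ of a P-MSO sentence. (If the empty structure is admitted, the conjunct $\exists x\ x=x$ excludes it.)

\begin{thm}[Bedon~\cite{Bed15}]
\label{th:main}
The rational subsets of $\SP(A)$ are exactly the P-MSO definable ones, and both translations are effective.
\end{thm}

Both directions use a normal form. Call a formula \emph{extended} if it is built as above, but without the two restrictions on the $\psi_i$. Call it \emph{flat} if $\cQ$ occurs in it only in the form
\[
\f{Count}_\varphi(Z,Y_1,\dots,Y_n)\equiv\cQ_X\bigl(Z,(X\subseteq Y_1,x_1),\dots,(X\subseteq Y_n,x_n),\varphi\bigr).
\]
The formula $X\subseteq Y_i$ has a single quantifier, which is relativized to $X$. So flat formulas belong to P-MSO.

\begin{lem}
\label{lem:flat}
Every extended formula is effectively equivalent to a flat one.
\end{lem}

\begin{proof}
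Working from the inside out, replace each $\cQ_X(Z,(\psi_i(X),x_i)_{i\in[n]},\varphi)$ by
\[
\exists Y_1\dots\exists Y_n\Bigl(\f{Count}_\varphi(Z,Y_1,\dots,Y_n)\land\bigwedge_{i\in[n]}\forall X\bigl(\f{Comp}(X,Z)\land X\subseteq Y_i\to\psi_i(X)\bigr)\Bigr),
\]
with fresh variables $Y_i$. A coloring that witnesses the new formula also witnesses the old one. Conversely, given a coloring for the old formula, let $Y_i$ be the union of the components of color~$i$.
\end{proof}

\subsection{From automata to P-MSO}

Our sentence will guess pairs of states for the branches of a poset $P$. Set variables can only mark elements, so we need elements that stand for branches.

For $S\subseteq P$, let $S^\perp$ be the set of elements of $P$ incomparable with every element of $S$. This operation is studied on N-free posets, for another purpose, by Jen\v ca~\cite{Jen24}. Note that $S\cap S^\perp=\emptyset$ and $S\subseteq S^{\perp\perp}$. For $x\in P$, let $\mathrm{Succ}(x)$ be the set of immediate successors of $x$, and put
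\[
M(x)=\bigl(\{x\}\cup\mathrm{Succ}(x)\bigr)^{\perp\perp}.
\]
The set $M(x)$ contains $x$, and the relation $z\in M(x)$ is first-order definable.

\begin{exa}
In $u\bigl(((a\parallel b)cd)\parallel e\bigr)v$ we have $\mathrm{Succ}(a)=\{c\}$ and $\{a,c\}^\perp=\{e\}$. Hence $M(a)=\{e\}^\perp$ is the branch $(a\parallel b)cd$.
\end{exa}

\begin{lem}
\label{lem:perp}
Let $G$ be a parallel good block of $P$, and let $C$ be a component of $G$ with at least two elements. Then $C=M(x)$ for some $x$.
\end{lem}

\begin{proof}
Write $C=C'C''$, take $x$ maximal in $C'$, and put $S=\{x\}\cup\mathrm{Succ}(x)$. As $C$ is a good block, the elements above $x$ are those of $C''$ and those above all of $C$. So $\mathrm{Succ}(x)$ is the set of minimal elements of $C''$. Hence $S\subseteq C$, and every element of $C$ is comparable with an element of $S$. Thus $S^\perp$ lies outside the good block $C$, which gives $S^\perp=C^\perp$ and $M(x)=C^{\perp\perp}\supseteq C$.

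Suppose that $z\in C^{\perp\perp}\setminus C$. Then $z\notin C^\perp$, so $z$ is comparable with an element of $C$. Since $C$ is a component of $G$, this forces $z\notin G$. Since $G$ is a good block, $z$ is then comparable with all of $G$. But $G\setminus C$ is a non-empty subset of $C^\perp$, which contradicts $z\in C^{\perp\perp}$.
\end{proof}

Fix an automaton $\cA$, and take a set variable $T_{p,q}$ for each $(p,q)\in Q^2$. We read $x\in T_{p,q}$ as the claim that $M(x)$ labels a path from $p$ to $q$. Let $\f{Letter}_{p,q}(X)$ say that $X$ is a singleton whose label $a$ satisfies $(p,a,q)\in E$. Define the extended formulas
\begin{align*}
\f{Mark}_{p,q}(X)&\equiv\f{Letter}_{p,q}(X)\lor\exists x\,\bigl(x\in T_{p,q}\land X=M(x)\bigr),\\
\f{Step}_{p,q}(G)&\equiv\f{Letter}_{p,q}(G)\lor\Bigl(\lnot\f{Comp}(G,G)\land\cQ_X\bigl(G,(\f{Mark}_e(X),x_e)_{e\in Q^2},\varphi_{p,q}\bigr)\Bigr).
\end{align*}
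Checking forks and joins by $\cQ$ in this way follows~\cite{Bed15}.

For a non-empty set $Z$ with factors $G_1,\dots,G_k$ in increasing order, let $\f{Path}_{p,q}(Z)$ say:
\begin{center}
there are states $p=q_0,q_1,\dots,q_k=q$ such that $\f{Step}_{q_{j-1},q_j}(G_j)$ holds for all $j\in[k]$.
\end{center}
This is B\"uchi's formula for words~\cite{Buc60}, with factors in place of positions. It asserts that there are sets $(Y_{r,s})_{r,s\in Q}$ with three properties. Each factor $G$ of $Z$ lies in exactly one $Y_{r,s}$, and satisfies the corresponding $\f{Step}_{r,s}(G)$. The first factor has $r=p$ and the last has $s=q$. Consecutive factors have pairs of the form $(r,s)$ and $(s,t)$.

Finally, with $P$ standing for the whole domain, let
\[
\Phi\equiv\exists(T_{p,q})_{p,q\in Q}\Bigl(\bigwedge_{p,q\in Q}\forall x\,\bigl(x\in T_{p,q}\to\f{Path}_{p,q}(M(x))\bigr)\ \land\bigvee_{(p,q)\in I\times F}\f{Path}_{p,q}(P)\Bigr).
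\]
By Lemma~\ref{lem:flat}, $\Phi$ is effectively equivalent to a P-MSO sentence. We show that it defines $L(\cA)$.

Suppose that $P\models\Phi$, and fix sets $T_{p,q}$ that witness this. We prove by induction on $|Z|$ that $\f{Path}_{p,q}(Z)$ implies $(p,q)\in\tau(Z)$, for all $p,q$ and all non-empty $Z\subseteq P$. Let $C$ be a component of a parallel factor of $Z$, so that $|C|<|Z|$. If $\f{Mark}_e(C)$ holds, then $\f{Letter}_e(C)$ or $\f{Path}_e(C)$ holds, by the first conjunct of $\Phi$. In both cases $e\in\tau(C)$, in the second by induction. By Lemma~\ref{lem:parikh}, $\f{Step}_{r,s}(G)$ therefore implies $(r,s)\in\tau(G)$ for every factor $G$ of $Z$. Now~\eqref{eq:type} completes the induction. Taking $Z=P$ gives $P\in L(\cA)$.

Conversely, suppose that $P\in L(\cA)$, and put
\[
T_{p,q}=\{x\in P: M(x)\text{ is a good block and }(p,q)\in\tau(M(x))\}.
\]
Both conjuncts of $\Phi$ follow if $\f{Path}_{p,q}(Z)$ holds for every good block $Z$ and every $(p,q)\in\tau(Z)$. By~\eqref{eq:type}, it suffices to check $\f{Step}_{r,s}(G)$ for each factor $G$ of $Z$ and each $(r,s)\in\tau(G)$. This is clear if $G$ is a letter. Otherwise $G$ is a parallel good block. By Lemma~\ref{lem:perp}, each component $C$ of $G$ is a letter or a good block of the form $M(x)$. So $\f{Mark}_e(C)$ holds for all $e\in\tau(C)$, and Lemma~\ref{lem:parikh} provides the coloring that $\f{Step}_{r,s}(G)$ requires.

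\subsection{From P-MSO to automata}

By Lemma~\ref{lem:flat} we may start from a flat sentence. We follow the usual induction for words. First replace element variables by set variables constrained to be singletons. Being a singleton is expressible from inclusion, so the atoms become
\[
X\subseteq Y,\qquad a(X),\qquad X\prec Y,\qquad\f{Count}_\varphi(Z,Y_1,\dots,Y_n).
\]
Here $a(X)$ says that all elements of $X$ have label $a$, and $X\prec Y$ says that $x<y$ for some $x\in X$ and $y\in Y$.

A poset with values for a finite set $\mathcal X$ of set variables is a poset over the alphabet $A'=A\times2^{\mathcal X}$. We show that the models of a formula with free variables in $\mathcal X$ form an effectively regular subset of $\SP(A')$. Disjunction corresponds to union, and existential quantification to relabeling. Negation is handled by Theorem~\ref{th:compl}. By Proposition~\ref{prop:system}, it remains to write a guarded system for each atom.

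Let $A_X\subseteq A'$ be the set of letters whose second coordinate contains $X$. For each $B\subseteq A'$, take a variable $U_B$ with the equation $U_B=u_B^+$, and use the abbreviations
\[
u_B=B+(U_B\parallel U_B),\qquad c_B=B+u_Bu_B^+.
\]
The solution for $U_B$ is $\SP(B)$. The expression $u_B$ denotes its letters and parallel posets, and $c_B$ denotes its connected posets. We omit the subscript when $B=A'$.

\smallskip
\emph{The atoms $X\subseteq Y$ and $a(X)$.} Their models form a set $\SP(B)$ for a suitable $B$.

\smallskip
\emph{The atom $X\prec Y$.} Put $h_X=A_X+(H_X\parallel U)$ and $h_Y=A_Y+(H_Y\parallel U)$, and add the equations
\[
H_X=u^*h_Xu^*,\qquad H_Y=u^*h_Yu^*,\qquad V=u^*\bigl(h_Xu^*h_Y+(V\parallel U)\bigr)u^*.
\]
The first is satisfied by the set of posets in which $X\neq\emptyset$, and likewise the second for $Y$. The third is then satisfied by the set of models of $X\prec Y$. Indeed, two elements $x<y$ lie either in different factors or in the same component of a parallel factor.

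\smallskip
\emph{The atom $\f{Count}_\varphi(Z,Y_1,\dots,Y_n)$.} Put $B_i=A_Z\cap A_{Y_i}$, and add equations $C_i=c_{B_i}$ for $i\in[n]$. Let $D$ be the call in $C_1,\dots,C_n$ formed by the vectors that satisfy $\varphi$ and have sum at least two. It is semi-linear by Theorem~\ref{th:classical}(b). Let $g$ be the sum of $D$ and of those $c_{B_i}$ for which the $i$-th unit vector satisfies $\varphi$. Then $g$ denotes the models in which $Z$ is the whole poset. With $B=A'\setminus A_Z$, we claim that the set of all models satisfies
\[
V=u_B^*\bigl(g+(V\parallel U_B)\bigr)u_B^*.
\]
A product of a model with a poset over $B$ leaves $Z$ unchanged and keeps it a good block. So the right side denotes only models. Conversely, let $P$ be a model, choose $z\in Z$, and put $P_0=(P\setminus Z)\cup\{z\}$. Since $Z$ is a good block, $P$ is obtained from $P_0$ by substituting $Z$ for $z$. The factor of $P_0$ containing $z$ is either $\{z\}$ or of the form $G\parallel G'$ with $z\in G$. The other factors, and $G'$, are posets over $B$. The substitution turns $\{z\}$ into a poset denoted by $g$, and it turns $G$ into a model. In both cases $P$ is denoted by the right side.

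\smallskip
Every construction above is effective. Together with Theorem~\ref{th:LW}, this proves Theorem~\ref{th:main}.\qed

\section{Conclusion}
\label{sec:concl}

The pairs of states linked by a path form the least subset of $Q^2$ closed under rules (i)--(iii), with labels ignored. This set is computable, so emptiness of branching automata is decidable. Applying this to the automaton for the negation of a sentence gives the decidability result of~\cite{Bed15}.

\begin{thm}[Bedon~\cite{Bed15}]
One can decide whether a P-MSO sentence holds in every poset of $\SP(A)$.
\end{thm}

Several other works are close to the tools used here. Laurence and Struth~\cite{LS17} prove Boolean closure for the smaller class generated by union, the two products and their iterations. They too combine regular sets of words with regular sets of commutative words. Guarded systems resemble the regular grammars of Bozga, Iosif and Zuleger~\cite{BIZ26}, which describe the series-parallel graph languages recognized by finite algebras. Seidl, Schwentick and Muscholl~\cite{SSM08} prove the analogue of Theorem~\ref{th:main} for unordered trees, where the nodes to be marked are already elements of the structure. Kuske~\cite{Kus01} interprets a generating tree in an N-free poset using pairs of elements, and must then simulate quantification over binary relations. With Lemma~\ref{lem:perp}, single elements suffice and no tree has to be interpreted.

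\begin{thebibliography}{99}

\bibitem{AB19} A.~Amrane and N.~Bedon. Logic and rational languages of scattered and countable series-parallel posets. arXiv:1912.10240, 2019.

\bibitem{Bed15} N.~Bedon. Logic and branching automata. \emph{Logical Methods in Computer Science} 11(4:2):1--38, 2015.

\bibitem{Bed18} N.~Bedon. Complementation of branching automata for scattered and countable N-free posets. \emph{International Journal of Foundations of Computer Science} 29, 2018.

\bibitem{Bed21} N.~Bedon. Branching automata and pomset automata. In \emph{FSTTCS 2021}, LIPIcs 213, 37:1--37:13.

\bibitem{BIZ26} M.~Bozga, R.~Iosif and F.~Zuleger. Regular grammars as effective representations of recognizable sets of series-parallel graphs. arXiv:2604.24151, 2026.

\bibitem{Buc60} J.~R. B\"uchi. Weak second-order arithmetic and finite automata. \emph{Z. Math. Logik Grundlagen Math.} 6:66--92, 1960.

\bibitem{DL03} S.~Dal Zilio and D.~Lugiez. XML schema, tree logic and sheaves automata. In \emph{RTA 2003}, LNCS 2706.

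\bibitem{ES69} S.~Eilenberg and M.-P. Sch\"utzenberger. Rational sets in commutative monoids. \emph{Journal of Algebra} 13:173--191, 1969.

\bibitem{GS66} S.~Ginsburg and E.~H. Spanier. Semigroups, Presburger formulas, and languages. \emph{Pacific Journal of Mathematics} 16:285--296, 1966.

\bibitem{Jen24} G.~Jen\v ca. N-free posets and orthomodularity. arXiv:2401.12749, 2024.

\bibitem{KBLSZ} T.~Kapp\'e, P.~Brunet, B.~Luttik, A.~Silva and F.~Zanasi. On series-parallel pomset languages: rationality, context-freeness and automata. arXiv:1812.03058, 2018.

\bibitem{Kus00} D.~Kuske. Infinite series-parallel posets: logic and languages. In \emph{ICALP 2000}, LNCS 1853.

\bibitem{Kus01} D.~Kuske. Recognizable sets of N-free pomsets are monadically axiomatizable. In \emph{DLT 2001}, LNCS 2295.

\bibitem{LS17} M.~R. Laurence and G.~Struth. Completeness theorems for pomset languages and concurrent Kleene algebras. arXiv:1705.05896, 2017.

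\bibitem{LW98} K.~Lodaya and P.~Weil. A Kleene iteration for parallelism. In \emph{FSTTCS 1998}, LNCS 1530.

\bibitem{LW00} K.~Lodaya and P.~Weil. Series-parallel languages and the bounded-width property. \emph{Theoretical Computer Science} 237:347--380, 2000.

\bibitem{LW01} K.~Lodaya and P.~Weil. Rationality in algebras with a series operation. \emph{Information and Computation} 171:269--293, 2001.

\bibitem{Par66} R.~J. Parikh. On context-free languages. \emph{Journal of the ACM} 13:570--581, 1966.

\bibitem{SSM08} H.~Seidl, T.~Schwentick and A.~Muscholl. Counting in trees. In \emph{Logic and Automata: History and Perspectives}, Amsterdam University Press, 2008.

\bibitem{VTL82} J.~Valdes, R.~E. Tarjan and E.~L. Lawler. The recognition of series parallel digraphs. \emph{SIAM Journal on Computing} 11:298--313, 1982.

\end{thebibliography}

\end{document}
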